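\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Condition}[Theorem]{Condition}
\newtheorem{Statement}[Theorem]{Statement}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\tv}{\mathrm{tv}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\CM}{\mathrm{CM}_n}
\newcommand{\UG}{\mathrm{UG}_n}
\newcommand{\tX}{\tilde X}

\begin{document}

\title{Cutoff in random graphs with heavy-tailed degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

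\begin{abstract}
Simple random walk on a random graph with prescribed degrees is known to have cutoff when the degrees have light tails. We determine when cutoff occurs, from the worst starting vertex, for degree sequences with minimal degree at least $3$ whose size-biased mean log-degree is $o(\log n/\log\log n)$. It occurs precisely when, for every $\varepsilon>0$, the vertices of degree above $n^\varepsilon$ contribute a vanishing fraction of $\sum_v d_v\log d_v$. In particular, it occurs for every power-law exponent $\tau>2$, with a window $O(\sqrt{\log n})$. When the criterion fails, the distance to equilibrium is governed by the passage of a subordinator across level $1$. One proof covers the configuration model and, under a condition on the largest degrees that all these power laws satisfy, the uniformly random simple graph.
\end{abstract}

\maketitle

\section{Introduction and results}

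We study the mixing time of simple random walk on two random graphs with prescribed degrees: the \emph{configuration model} and the \emph{uniform simple graph}. Our main interest is in scale-free degrees, where the largest degree is a power of the number $n$ of vertices. This section introduces the models and the conditions on the degrees, and states the results.

An event holds \emph{with high probability} (whp) if its probability tends to $1$ as $n\to\infty$. We write $o_\pr(1)$ for a random variable that tends to $0$ in probability.

\subsection{The models and the degree conditions}
Let $(d_1,\dots,d_n)$ be a degree sequence with even sum $\ell=\ell_n$, and attach $d_v$ half-edges to each vertex $v\in[n]$. A \emph{pairing} $\sigma$ matches each half-edge $a$ to another half-edge $\sigma(a)$, and so defines a multigraph. The configuration model $\CM$ is given by a uniform pairing. The uniform simple graph $\UG$ is given by a pairing chosen uniformly among those without loops or multiple edges.

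At each step, the walk $(X_t)$ picks a uniform half-edge at its current vertex and crosses the corresponding edge. Its transition matrix $P$ is reversible with respect to $\pi(v)=d_v/\ell$. We set
\[
\tv_x(t)=\|P^t(x,\cdot)-\pi\|_{\mathrm{TV}},\qquad
\tv_{\max}(t)=\max_x\tv_x(t),\qquad
\tv_{\av}(t)=\sum_x\pi(x)\tv_x(t),
\]
and $\tmix(\varepsilon)=\min\{t\colon \tv_{\max}(t)\le\varepsilon\}$. The walk has \emph{cutoff} if $\tmix(\varepsilon)/\tmix(1-\varepsilon)\to1$ in probability for every $\varepsilon\in(0,1)$.

Let $D^*$ be the degree of a vertex drawn from $\pi$, and put
\[
L=\log\ell,\qquad \mu_n=\E[\log D^*]=\frac1\ell\sum_{v}d_v\log d_v .
\]

\begin{Condition}[Degree conditions]\label{cond}
\leavevmode
\begin{enumerate}
\item[(a)] $d_v\ge3$ for all $v$.
\item[(b)] $\mu_n=o(\log n/\log\log n)$.
\item[(c)] For $\UG$ only: some simple graph has these degrees, and the sum $J_n$ of the $\Delta$ largest degrees is $o(\ell)$, where $\Delta=\max_v d_v$.
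\end{enumerate}
\end{Condition}

The degree distribution is not required to converge. If $\mu_n$ is bounded, then $J_n=o(\ell)$ holds automatically; see the line after \eqref{eq:pimax}.

We next define the time scale. Take a Galton--Watson tree with offspring $D^*-1$ and join an extra vertex to its root. Let $\beta\in[\frac12,1]$ be the probability, given the tree, that simple random walk from the root never visits the extra vertex. Let $\beta_1,\beta_2,\dots$ be independent copies of $\beta$, independent of $D^*$, and let $B=\beta_1+\dots+\beta_{D^*}$. Define
\begin{equation}\label{eq:h}
r_n=\E[\beta],\qquad
h_n=\E\Big[\beta_1\Big(1-\frac{\beta_1}{B}\Big)\log(1+B-\beta_1)\Big],\qquad
t_n=\frac{L}{h_n}.
\end{equation}
For $d$-regular graphs, $h_n=\frac{d-2}{d}\log(d-1)$. In general $\beta_1/B\le\frac12$ and $\sqrt{D^*}\le\frac12(D^*+1)\le1+B-\beta_1\le D^*$, so that
\begin{equation}\label{eq:hmu}
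\mu_n/8\le h_n\le\mu_n .
\end{equation}

\subsection{Main results}

\begin{Theorem}[Criterion for cutoff]\label{thm:main}
Assume Condition~\ref{cond}. On $\CM$ and on $\UG$, simple random walk has cutoff if and only if
\begin{equation}\label{eq:crit}
\sum_{v\colon d_v>n^\varepsilon}d_v\log d_v=o\Big(\sum_v d_v\log d_v\Big)\qquad\text{for every }\varepsilon>0 .
\end{equation}
In this case $\tmix(\varepsilon)/t_n\to1$ in probability for every $\varepsilon\in(0,1)$.
\end{Theorem}

\begin{Theorem}[Cutoff window]\label{thm:window}
Assume Condition~\ref{cond} and $\E[(\log D^*)^2]\le K\mu_n^2$ for a constant $K$. Then \eqref{eq:crit} holds, and for every $\varepsilon\in(0,\frac12)$ there is $C=C(K,\varepsilon)$ such that, whp in both models,
\[
\tmix(\varepsilon)-\tmix(1-\varepsilon)\le C\big(\sqrt{t_n}+\log\log n\big).
\]
\end{Theorem}

A power-law tail makes $\E[(\log D^*)^2]$ bounded, so these theorems have the following consequence.

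\begin{Corollary}[Scale-free degrees]
Suppose that $d_v\ge3$ for all $v$, and that $\#\{v\colon d_v>x\}\le Cnx^{-(\tau-1)}$ for all $x\ge1$, with constants $C$ and $\tau>2$. For $\UG$, suppose also that some simple graph has these degrees. Then in both models the walk has cutoff at time $t_n\asymp\log n$, with a window $O(\sqrt{\log n})$.
\end{Corollary}

Our last result describes what happens when \eqref{eq:crit} fails. Define a measure on $(0,1]$ by
\[
\nu_n(A)=r_n\,t_n\,\pr\big(L^{-1}\log D^*\in A\big).
\]
We write $\nu_n\to\nu$ when the integrals of all continuous functions that vanish near $0$ converge. Since $\int x\,\nu_n(dx)=r_n\mu_n/h_n\le8$, every subsequence of $(\nu_n)$ has a convergent subsequence.

\begin{Theorem}[Limiting profile]\label{thm:profile}
Assume Condition~\ref{cond} and $\nu_n\to\nu$. Then $\int x\,\nu(dx)\le1$. Let $(S_s)_{s\ge0}$ be the subordinator with L\'evy measure $\nu$ and drift $1-\int x\,\nu(dx)$. In both models, for every $s>0$,
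\[
\pr(S_s<1)-o_\pr(1)\le\tv_{\av}(\lfloor st_n\rfloor)\le\tv_{\max}(\lfloor st_n\rfloor)\le\pr(S_s\le1)+o_\pr(1).
\]
\end{Theorem}

For example, let one vertex have degree $(\kappa+o(1))n/\log n$ and let all others have degree $3$. Then $r_n\to\frac12$, $h_n\to h=\frac13\log2+\frac\kappa6$ and $\nu=\frac{\kappa}{6h}\delta_1$. Hence $\tv_{\max}(\lfloor u\log n\rfloor)$ tends to $e^{-\kappa u/6}$ for $u<3/\log2$, and to $0$ for $u>3/\log 2$. A single hub can thus destroy cutoff.

\subsection{Structure of the paper and heuristics}
Section~\ref{sec:structure} reduces the theorems to five statements that are common to both models. We prove the spectral gap in Section~\ref{sec:switch}, the lower bound in Section~\ref{sec:lower}, the upper bound in Section~\ref{sec:upper}, and the limit law in Section~\ref{sec:info}. The picture behind the proof is as follows.

\begin{itemize}
\item Lift the walk to the universal cover of the graph. Each vertex $v$ on the geodesic from the starting point to the current position contributes about $\log d_v$ units of \emph{information}. The walk cannot mix before it has collected $L$ units. From a typical starting vertex, it mixes right after that.

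\item If no single vertex supplies a positive fraction of $L$, the information grows deterministically to first order, and there is cutoff. Otherwise it has macroscopic jumps, which produce the subordinator.

\item The worst starting vertex loses only $O(\log\log n)$ steps. In that time, about $\log n$ walkers started from one vertex separate from each other. If that vertex were slow, all walkers could end at atypical vertices. Re-attaching one edge on each of their paths shows that such a coincidence has probability much smaller than $1/n$.
\end{itemize}

\subsection{Links to the literature and comments}
Lubetzky and Sly \cite{LS} proved cutoff on random regular graphs. Berestycki, Lubetzky, Peres and Sly \cite{BLPS} treated i.i.d.\ degrees and a typical starting vertex. They allow degrees $1$ and $2$, but need the size-biased degree to exceed $\exp((\log n)^{1/2-\delta})$ with probability $o(1/n)$. Ben-Hamou, Lubetzky and Peres \cite{BLP} extended this to the worst starting vertex, for light-tailed degrees that are at least $3$. For the non-backtracking walk, Ben-Hamou and Salez \cite{BS} obtained cutoff and a Gaussian profile when $\Delta=n^{o(1)}$. All of these assumptions exclude power laws.

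For heavy tails, bounds on the order of the mixing time follow from the conductance estimates of Gkantsidis, Mihail and Saberi \cite{GMS}. Addario-Berry, Reed and Yap \cite{ARY} give upper bounds for very general degree sequences. Recently Sly and Yang \cite{SY} proved cutoff for a different scale-free model, preferential attachment with $\delta\ge0$, where $\tau\ge3$. To our knowledge, cutoff on $\CM$ or $\UG$ was open for every power-law exponent, and no necessary and sufficient condition on the degrees was known. When the degrees have infinite variance, the probability that $\CM$ is simple tends to $0$, so the result for $\UG$ does not follow from that for $\CM$ by conditioning.

Our treatment of the worst starting vertex adapts the method by which Caravenna, Garavaglia and van der Hofstad \cite{CGH} pass from typical distances to the diameter. They show that, at depth of order $\log\log n$, every vertex has enough nearly independent attempts to beat a union bound. In \cite[Section~6.1]{CGH}, they also bound the probability of $l$ coincidences by re-attaching $l$ edges and gaining a small factor from each. Their target is a fixed core of high-degree vertices. Ours is the set of vertices from which the walk mixes quickly, which depends on the whole graph. The main new point is to make the re-attachment work for such a target.

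Several other ingredients are borrowed. The scheme of an entropy estimate on a tree, followed by a few steps that use the spectral gap, is from \cite{BLPS}; see also \cite{BL} for covering trees and \cite{BCS} for the use of many independent walkers. Information is measured by the Green distance, as in \cite{BHM}, and formulas of the type \eqref{eq:h} go back to \cite{LPP}. Lemma~\ref{lem:switch} is a standard switching estimate \cite{McK,GO}. Section~\ref{sec:average} uses the closing-edge argument of Broder and Shamir \cite{BrS}.

\begin{Remark}[The role of Condition~\ref{cond}(b)]
Condition (b) says that $t_n\gg\log\log n$, and it cannot simply be dropped. In $\CM$, place about half of the half-edges on vertices of degree $3$ and the rest on vertices of degree about $\sqrt n$. Then $t_n=O(1)$. However, the moment computation in \cite[Section~3.1]{CGH} shows that whp some vertex sees a $3$-regular tree up to distance $(1-\varepsilon)\log_2\log n$. The walk from that vertex needs at least that many steps to mix. We do not treat the regime $t_n=O(\log\log n)$, nor vertices of degree $1$ or $2$.
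\end{Remark}

\section{General structure of the proofs}\label{sec:structure}

From now on Condition~\ref{cond} is in force, and $\mu=\mu_n$. We let $\Omega$ be the set of all pairings for $\CM$, and the set of simple pairings for $\UG$. The uniform law on $\Omega$ is $\pr$. Given the graph, $\bP_x$ and $\bP_\pi$ are the laws of the walk started from $x$ and from $\pi$. The vertex of a half-edge $a$ is $v(a)$.

Jensen's inequality gives $\mu\ge\log(\ell/n)$. Therefore $L\sim\log n$ and $\log L\ll t_n\le8L$. By Markov's inequality, $\pr(D^*>M)\le\mu/\log M$. Taking $M=\sqrt\ell$ and using \eqref{eq:hmu}, we get
\begin{equation}\label{eq:pimax}
\pi_{\max}:=\max_v\pi(v)=O(1/t_n),\qquad \sum_v\pi(v)^2=O(1/t_n^2).
\end{equation}
Moreover $J_n/\ell\le M\pi_{\max}+\mu/\log M$ for every $M>1$, so $J_n=o(\ell)$ when $\mu$ is bounded.

A \emph{path} $\omega$ is a sequence of steps, each recorded by the two half-edges it uses. It may repeat edges. We write $p(\omega)$ for the probability that the walk follows $\omega$ from its first vertex. The \emph{trace} of $\omega$ is the subgraph formed by its vertices and edges. Loops and pairs of parallel edges count as cycles.

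\subsection{Lower bound}
The universal cover of the graph is the tree of non-backtracking paths from a given vertex. Each of its vertices $\tilde z$ projects to a vertex $z$ of the same degree, and the walk lifts to a simple random walk $(\tX_t)$ on it. We define the \emph{Green distance} and the \emph{information} by
\[
\Lambda(\tilde x,\tilde z)=-\log\bP_{\tilde x}(\tX\text{ visits }\tilde z),\qquad
I_t=\Lambda(\tX_0,\tX_t)+\log d_{X_t}.
\]

\begin{Statement}[No mixing without information]\label{st:lower}
For every pairing, every vertex $x$ and every $t$,
\[
\tv_x(t)\ge\bP_x(I_t\le L-3\log L)-2(t+1)/L^3 .
\]
\end{Statement}

\subsection{Upper bound}

\begin{Statement}[Spectral gap]\label{st:gap}
There is a constant $\lambda\in(0,1)$ such that the following event $\mathcal A$ holds whp: the eigenvalue $1$ of $P$ is simple, and all other eigenvalues have modulus at most $\lambda$.
\end{Statement}

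On $\mathcal A$ we have $|P^t(x,y)-\pi(y)|\le\lambda^t\sqrt{d_y/d_x}$. Consequently, for every vertex $x$ and every edge $e$,
\begin{equation}\label{eq:spec}
P^t(x,x)\le\pi_{\max}+\lambda^t,\qquad
\bP_x(\text{step }t+1\text{ uses }e)\le\frac2\ell+\lambda^t .
\end{equation}
Also $\tv_x(t)\le\lambda^t/\sqrt{\pi(x)}$ on $\mathcal A$; see \cite[Chapter~12]{LP}. We fix
\[
R=\lceil10\log L/\log(1/\lambda)\rceil,\qquad\text{so that}\qquad\lambda^R\le L^{-10},\quad R=o(t_n).
\]
In the next two statements, $o(1)$ is a deterministic sequence that does not depend on $t$.

\begin{Statement}[Mixing from an average vertex]\label{st:average}
Whp, for all $t\le L^2$,
\[
\tv_{\av}(t+R)\le\bP_\pi(I_t<L)+o(1).
\]
\end{Statement}

\begin{Statement}[From average to worst vertex]\label{st:worst}
Whp, for all $t\le2L^2$,
\[
\tv_{\max}(t+4R)\le\tv_{\av}(t)+o(1).
\]
\end{Statement}

Together, Statements~\ref{st:lower}, \ref{st:average} and~\ref{st:worst} show that whp, for all $t\le L^2$,
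\begin{equation}\label{eq:sandwich}
\tv_{\av}(t)\ge\bP_\pi(I_t\le L-3\log L)-o(1),\qquad
\tv_{\max}(t+5R)\le\bP_\pi(I_t<L)+o(1).
\end{equation}

\subsection{Growth of the information and conclusion}

\begin{Statement}[Law of the information]\label{st:info}
\leavevmode
\begin{enumerate}
\item[(i)] If $\nu_n\to\nu$, then $\int x\,\nu(dx)\le1$. If moreover $t/t_n\to s>0$, then the law of $I_t/L$ under $\bP_\pi$ converges weakly, in probability, to the law of $S_s$.
\item[(ii)] If $\E[(\log D^*)^2]\le K\mu^2$, then on $\mathcal A$ there is $\hat h\in[\mu/8,\mu]$, depending on the graph, such that $\bE_\pi|I_t-\hat ht|\le C(K)\,\mu\sqrt t$ for all $t\ge1$.
\end{enumerate}
\end{Statement}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
Use the first bound in \eqref{eq:sandwich} at $t=\lfloor st_n\rfloor$, and the second at $t=\lfloor st_n\rfloor-5R$. In both cases $t/t_n\to s$. Statement~\ref{st:info}(i) and the portmanteau theorem give the claim.
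\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The expectation $\E[\log D^*;D^*\ge\ell^\varepsilon]$ lies between $\varepsilon L\,\pr(D^*\ge\ell^\varepsilon)$ and $L\,\pr(D^*\ge\ell^\varepsilon)$. Since $r_n\in[\frac12,1]$, $t_n\asymp L/\mu$ and $L\sim\log n$, condition \eqref{eq:crit} is equivalent to $\nu_n\to0$. In that case $S_s=s$, and Theorem~\ref{thm:profile} gives $\tmix(\varepsilon)/t_n\to1$ in probability.

If \eqref{eq:crit} fails, then $\nu_n\to\nu\neq0$ along a subsequence. As $\E[S_s]=s$, we have $\pr(S_{1/2}<1)\ge\frac12$. As $\nu\ne0$, the variable $S_{1/4}$ is unbounded, so $\pr(S_{1/4}\le1)<1$. For small $\varepsilon$, Theorem~\ref{thm:profile} then gives $\tmix(\varepsilon)\ge t_n/2$ and $\tmix(1-\varepsilon)\le t_n/4$ whp along the subsequence. So there is no cutoff.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
We have $\E[\log D^*;D^*>n^\varepsilon]\le K\mu^2/(\varepsilon\log n)=o(\mu)$, which is \eqref{eq:crit}. Let $t_\pm$ be the integer part of $L/\hat h\pm A(\sqrt{t_n}+\log L)$, with $A$ a large constant. By Statement~\ref{st:info}(ii) and Markov's inequality, both $\bP_\pi(I_{t_+}<L)$ and $\bP_\pi(I_{t_-}>L-3\log L)$ are at most $C'(K)/A$ for large $n$. For $A$ large enough, \eqref{eq:sandwich} gives $t_-\le\tmix(1-\varepsilon)\le\tmix(\varepsilon)\le t_++5R$ whp.
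\end{proof}

\section{Switchings and the spectral gap}\label{sec:switch}

\subsection{Switchings}
Let $a$ be a half-edge, let $a'=\sigma(a)$, and let $g\notin\{a,a'\}$. \emph{Switching $a$ with $g$} replaces the edges $\{a,a'\}$ and $\{g,\sigma(g)\}$ by $\{a,g\}$ and $\{a',\sigma(g)\}$. Both $\sigma$ and $g$ can be recovered from the new pairing together with $(a,a')$. The next lemma is the only property of the two models that we use.

\begin{Lemma}[Most switchings are allowed]\label{lem:switch}
There is a sequence $\epsilon_n\to0$ with the following properties.
\begin{enumerate}
\item[(i)] For each $\sigma\in\Omega$ and each $a$, switching $a$ with $g$ gives an element of $\Omega$ for all but at most $\epsilon_n\ell$ half-edges $g$.
\item[(ii)] Let $F$ be a set of $j<(1-\epsilon_n)\ell/2$ pairs with $\pr(F\subseteq\sigma)>0$. For half-edges $a\neq a'$ not covered by $F$,
\[
\pr(\sigma(a)=a'\mid F\subseteq\sigma)\le\frac1{\ell-2j-\epsilon_n\ell}.
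\]
\end{enumerate}
\end{Lemma}

\begin{proof}
For $\CM$, part (i) excludes only $g\in\{a,a'\}$. For $\UG$, exclude $g$ if $v(g)$ is equal or adjacent to $v(a)$, or if $v(\sigma(g))$ is equal or adjacent to $v(a')$. A vertex and its neighbors carry at most $2J_n$ half-edges, so at most $4J_n$ choices are excluded. For any other $g$, the new edges are not loops and are not parallel to old edges. They are not parallel to each other either, since that would force $v(g)=v(a')$.

For (ii), each $\sigma\in\Omega$ containing $F$ and $\{a,a'\}$ admits at least $\ell-2j-\epsilon_n\ell$ allowed switchings of $a$ that preserve $F$. All the resulting pairings, for all such $\sigma$, are distinct.
\end{proof}

We can generate the stationary walk and the pairing together, revealing an edge when it is first used. Such a step is called \emph{fresh}. During the first $L^2$ steps, Lemma~\ref{lem:switch}(ii) shows that, given the past, a fresh step arrives at any given half-edge with probability at most $2/\ell$.

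\begin{Lemma}[Cycles in the trace]\label{lem:cycle}
For $V\subseteq[n]$ and $t\le L^2$, let $\mathcal C_t(V)$ be the event that one of the first $t$ steps is fresh and arrives at a previously visited vertex of $V$. Then
\[
\E\big[\bP_\pi(\mathcal C_t(V))\big]\le2t^2\sum_{v\in V}\pi(v)^2 .
\]
\end{Lemma}

\begin{proof}
Given the past, step $j+1$ does this with probability at most $2\sum_{i\le j}\pi(X_i)\mathbf 1_{\{X_i\in V\}}$. Each $X_i$ has law $\pi$. Sum over $j<t$.
\end{proof}

If the first $t$ steps stay in $V$ and their trace is not a tree, then $\mathcal C_t(V)$ occurs.

\subsection{Proof of Statement~\ref{st:gap}}
Let $H(x)=-x\log x-(1-x)\log(1-x)$, and fix a small constant $c>0$. By Lemma~\ref{lem:switch}(ii), any $j\le\lceil(1-c)\ell/2\rceil$ given pairs are all present with probability at most
\begin{equation}\label{eq:pairs}
e^{o(j)}\prod_{i<j}\frac1{\ell-2i}=\frac{e^{o(j)}}{2^j\,j!\,\binom{\ell/2}{j}} ,
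\end{equation}
where $o(j)/j\to0$ as $n\to\infty$, uniformly in $j$.

\smallskip\emph{The second eigenvalue.}
Let $S\subseteq[n]$ carry $k=x\ell$ half-edges, with $0<x\le\frac12$. If fewer than $ck$ edges leave $S$, then $S$ contains $j=\lceil(1-c)k/2\rceil$ edges, and $2j\le k$. There are at most $\binom k{2j}2^jj!\le e^{kH(c)}2^jj!$ choices for these edges. The standard bound $\binom Nj\ge e^{NH(j/N)}/\sqrt{8j}$ and the concavity of $H$ give
\[
\binom{\ell/2}{j}\ge\frac{e^{(1-c)\ell H(x)/2}}{2\sqrt k}.
\]
Since $|S|\le k/3$ and $n\le\ell/3$, the number of such sets $S$ is at most $(1+y)^{\ell/3}y^{-k/3}$ for any $y\in(0,1]$. The choice $y=x/(1-x)$ gives $e^{\ell H(x)/3}$. By \eqref{eq:pairs}, the expected number of such sets with fewer than $ck$ outgoing edges is at most
\[
2\sqrt k\,\exp\Big(k\big(H(c)+o(1)\big)-\big(\tfrac16-\tfrac c2\big)\ell H(x)\Big)\le2\sqrt k\,(k/\ell)^{k/8}.
\]
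The last step holds for small $c$, because $\ell H(x)\ge k\log(\ell/k)\ge k\log2$. The sum over $k\le\ell/2$ tends to $0$. By Cheeger's inequality \cite[Chapter~13]{LP}, the second eigenvalue is whp at most $1-\gamma$, with $\gamma=c^2/2$.

\smallskip\emph{The smallest eigenvalue.}
Now let $j=\lceil(1-c)\ell/2\rceil$. For any $S$, there are at most $j!\binom{\ell/2}j^2$ ways to choose $j$ disjoint pairs between $S$ and its complement. By \eqref{eq:pairs}, the probability that some cut contains $j$ edges is at most
\[
2^{\ell/3}\,e^{o(\ell)}\,2^{-j}\,e^{\ell H(c)/2}=o(1).
\]
Thus whp, for every $S$, the vertices $X_0$ and $X_1$ lie on the same side of $S$ with $\bP_\pi$-probability at least $c$.

We deduce the eigenvalue bound in the usual way (compare \cite{Tre}). Let $f$ be a unit eigenfunction in $L^2(\pi)$ with eigenvalue $-1+\delta$, where $\delta\le\gamma/2$. Then $\bE_\pi[(f(X_0)+f(X_1))^2]=2\delta$. So the Dirichlet form of $|f|$ is at most $\delta$, and $\mathrm{Var}_\pi|f|\le\delta/\gamma$. Hence the mean of $|f|$ is at least $\frac23$, and $\pi(|f|<\frac13)\le9\delta/\gamma$. Taking $S=\{f>0\}$, we obtain $c\le18\delta/\gamma+9\delta/2$. This bounds $\delta$ from below by a constant. \qed

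\section{Lower bound}\label{sec:lower}

\subsection{The walk on the universal cover}
Fix a pairing. For a half-edge $a$ at $v$, the \emph{branch} of $a$ is the part of the cover that lies beyond $a$, as seen from a lift $\tilde v$ of $v$. Let $\beta(a)$ be the probability that the lifted walk, having left $\tilde v$ through $a$, never returns to $\tilde v$. Put
\[
B_v=\sum_{a\colon v(a)=v}\beta(a),\qquad w(a)=\log\big(1+B_{v(a)}-\beta(a)\big).
\]

\begin{Lemma}[Basic estimates on the cover]\label{lem:cover}
Let $\rho=2\sqrt2/3$.
\begin{enumerate}
\item[(i)] $\beta(a)\in[\frac12,1]$, and $\bP_{\tilde x}(\tX_t=\tilde z)\le\rho^t$ for all $\tilde x,\tilde z,t$.
\item[(ii)] The walk from $\tilde v$ eventually stays in the branch of $a$ with probability $\beta(a)/B_v\le\frac12$.
\item[(iii)] $\Lambda(\tilde x,\tilde z)$ is the sum of $w(a)$ over the half-edges $a$ through which the geodesic from $\tilde x$ to $\tilde z$ leaves its vertices. Moreover, $\frac12(d_{v(a)}+1)\le e^{w(a)}\le d_{v(a)}$.
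\end{enumerate}
\end{Lemma}

\begin{proof}
The distance of the walk from a fixed vertex $\tilde z$ increases with probability at least $\frac23$ at each step. Comparison with a biased walk on the integers gives $\beta(a)\ge\frac12$. Also, one step multiplies the expectation of $2^{-\mathrm{dist}(\tX_t,\tilde z)/2}$ by at most $\rho$. This proves (i).

Each departure from $\tilde v$ is a final departure through $a$ with probability $\beta(a)/d_v$. Since $B_v-\beta(a)\ge1\ge\beta(a)$, we get (ii).

Let $F$ be the probability that the walk from $\tilde v$ visits its neighbor across $a$. Conditioning on the first step gives $d_vF=1+F\sum_{g\ne a}(1-\beta(g))$, where $g$ runs over half-edges at $v$. Hence $F=e^{-w(a)}$. On a tree, hitting probabilities multiply along geodesics, and (iii) follows.
\end{proof}

\subsection{Proof of Statement~\ref{st:lower}}
Fix $j\ge1$. For $\tilde z$ at distance $j$ from $\tilde x$, the walk from $\tilde x$ eventually stays beyond $\tilde z$ with probability at least $\frac12e^{-\Lambda(\tilde x,\tilde z)}$, by Lemma~\ref{lem:cover}(ii). These events are disjoint. So the sum of $e^{-\Lambda(\tilde x,\tilde z)}$ over the ball of radius $t$ around $\tilde x$ is at most $2(t+1)$.

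Let $A$ be the projection of the set of $\tilde z$ in this ball with $\Lambda(\tilde x,\tilde z)+\log d_z\le L-3\log L$. Each such $\tilde z$ has $\pi(z)\le e^{-\Lambda(\tilde x,\tilde z)}/L^3$. Therefore $\pi(A)\le2(t+1)/L^3$, whereas $P^t(x,A)\ge\bP_x(I_t\le L-3\log L)$. \qed

\section{Upper bound}\label{sec:upper}

\subsection{Proof of Statement~\ref{st:average}}\label{sec:average}
We first control closed paths. For $u\ge0$ let
\[
Z_u=\sum_a\frac1{d_{v(a)}}\sum_\chi p(\chi),
\]
where $\chi$ runs over the paths of length $u$ from $v(\sigma(a))$ to $v(a)$ that do not use the edge $\{a,\sigma(a)\}$.

\begin{Lemma}[Closing edges]\label{lem:closing}
For large $n$ and all $u\le2L^2$, we have $\E[Z_u]\le2$.
\end{Lemma}

\begin{proof}
Sum over the value $a'$ of $\sigma(a)$. Given that the edges of $\chi$ are present, $\sigma(a)=a'$ has probability at most $2/\ell$, by Lemma~\ref{lem:switch}(ii). For a fixed $a'$ and a fixed pairing, the sum of $p(\chi)/d_{v(a)}$, over all paths $\chi$ of length $u$ from $v(a')$ and all half-edges $a$ at the end of $\chi$, equals $1$. There are $\ell$ choices of $a'$.
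\end{proof}

Let $V=\{v\colon\pi(v)\le L^{-7}\}$. By Statement~\ref{st:gap}, Lemmas~\ref{lem:cycle} and~\ref{lem:closing}, and Markov's inequality, whp $\mathcal A$ holds and
\begin{equation}\label{eq:goodav}
\bP_\pi\big(\mathcal C_{\lfloor L^2\rfloor}(V)\big)\le1/L,\qquad\sum_{u\le2L^2}Z_u\le L^3 .
\end{equation}
Fix such a graph and $t\le L^2$. Split the paths of length $t$ from $x$ into three classes:
\begin{enumerate}
\item those that visit a vertex outside $V$;
\item those that stay in $V$, have a tree as their trace, and satisfy $I_t\ge L$;
\item all others.
\end{enumerate}
This writes $P^{t+R}(x,\cdot)$ as a sum of three measures. We compare each of them with the multiple of $\pi$ that has the same mass.

By the strong Markov property, the first measure is a mixture of laws $P^u(z,\cdot)$ with $u\ge R$ and $z\notin V$. It contributes at most $\lambda^RL^{7/2}=o(1)$ to $\tv_x(t+R)$. The third contributes at most its mass, whose $\pi$-average is at most $\bP_\pi(I_t<L)+1/L$.

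Let $\xi_x(y)$ be the total probability of the paths of the second class from $x$ to $y$. By the spectral gap and the Cauchy--Schwarz inequality, this class contributes at most $\lambda^R\sqrt Q$ to $\tv_{\av}(t+R)$, where
\begin{equation}\label{eq:Q}
Q=\sum_{x,y}\pi(x)\frac{\xi_x(y)^2}{\pi(y)}=\sum_{x,y}\sum_{\omega,\omega'}p(\omega)p(\omega')\frac{d_x}{d_y}.
\end{equation}
Here $\omega$ and $\omega'$ run over paths of the second class from $x$ to $y$. It suffices to show that $Q\le L^6$.

\smallskip\emph{Pairs with the same lifted endpoint.}
Fix $\omega$, with lifted endpoint $\tilde y$. The paths $\omega'$ with this lifted endpoint have total probability at most $e^{-\Lambda(\tilde x,\tilde y)}\le d_y/\ell$, because $I_t\ge L$. These pairs contribute at most $\sum_xd_x/\ell=1$ to \eqref{eq:Q}.

\smallskip\emph{Pairs with different lifted endpoints.}
The traces of $\omega$ and $\omega'$ are trees, so each contains a unique self-avoiding path from $x$ to $y$. These two paths are the projections of the geodesics in the cover, and hence they differ. By uniqueness, the one belonging to $\omega'$ contains an edge $e=\{a,\sigma(a)\}$ that $\omega$ does not use. Choose the labels so that $a$ is on the side of $x$.

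As $e$ separates $x$ from $y$ in the trace of $\omega'$, the first and the last crossing of $e$ by $\omega'$ both start from $a$. Let $\alpha$ be the part of $\omega'$ before the first crossing, and $\alpha'$ the part after the last one. The paths $\omega'$ with given $(\alpha,a,\alpha')$ have total probability at most $p(\alpha)p(\alpha')/d_{v(a)}$.

The reversal of $\omega$ has probability $p(\omega)d_x/d_y$. Concatenate $\alpha'$, the reversal of $\omega$, and $\alpha$. The result is a path $\chi$ of length at most $2t$, from $v(\sigma(a))$ to $v(a)$, that avoids $e$. Given $(a,\chi)$, the three pieces are determined by the length of $\alpha'$. So these pairs contribute at most $(t+1)\sum_{u\le2t}Z_u$.

By \eqref{eq:goodav}, $Q\le1+(L^2+1)L^3\le L^6$. \qed

\subsection{Proof of Statement~\ref{st:worst}}
Fix $\eta\in(0,1)$, an integer $t\le2L^2$ and a number $q\ge0$. Put
\[
T=t+R,\qquad l=\lceil L\rceil,\qquad\mathcal G=\{\sigma\in\mathcal A\colon\tv_{\av}(t)\le q\}.
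\]
Call a vertex $x$ \emph{slow} if $\tv_x(T+3R)\ge q+5\eta$.

\begin{Proposition}[Slow vertices are unlikely]\label{prop:slow}
For $n\ge n_0(\eta)$, and for all $t$, $q$ and $x$ as above,
\[
\pr(\sigma\in\mathcal G,\ x\text{ is slow})\le\ell^{-3}.
\]
\end{Proposition}

The proposition implies Statement~\ref{st:worst}. Indeed, take a union bound over $x$, over $t$, and over the multiples $q$ of $\eta$ in $[0,2]$. Then whp $\tv_{\max}(t+4R)\le\tv_{\av}(t)+6\eta$ for all $t\le2L^2$, and $\eta$ is arbitrary.

To prove the proposition, we use the convexity bound
\begin{equation}\label{eq:convex}
\tv_x(u+u')\le\sum_zP^u(x,z)\,\tv_z(u').
\end{equation}
On $\mathcal G$, the function $z\mapsto\sum_yP^R(z,y)\tv_y(t)$ has mean at most $q$ and variance at most $\lambda^{2R}$ under $\pi$. Chebyshev's inequality and \eqref{eq:convex} therefore give
\begin{equation}\label{eq:cheb}
\pi\big(\{z\colon\tv_z(T)\ge q+\eta\}\big)\le\lambda^{2R}/\eta^2\qquad\text{on }\mathcal G .
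\end{equation}
We show that a slow vertex has many separate routes to this small set.

\begin{Definition}[System of routes]
A \emph{system} at $x$ is a sequence of triples $(\alpha_i,a_i,\alpha_i')$, $1\le i\le l$. Here $a_i$ is a half-edge, $\alpha_i$ is a path of length at most $R$ from $x$ to $v(a_i)$, and $\alpha_i'$ is a path of length less than $2R$ from $v(\sigma(a_i))$ to some vertex $z_i$. We require the following.
\begin{enumerate}
\item[(S1)] The edges $e_i=\{a_i,\sigma(a_i)\}$ are distinct, and none of the $2l$ paths uses any of them.
\item[(S2)] $\tv_{z_i}(T)\ge q+4\eta$ for every $i$.
\item[(S3)] For every $i$, the walk from $z_i$ uses one of $e_1,\dots,e_l$ within $T$ steps with probability at most $\eta$.
\end{enumerate}
The \emph{weight} of the system is $\prod_{i=1}^lp(\alpha_i)p(\alpha_i')/d_{v(a_i)}$.
\end{Definition}

\begin{Lemma}[A slow vertex has many systems]\label{lem:systems}
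For $n\ge n_0(\eta)$, if $\sigma\in\mathcal A$ and $x$ is slow, then the systems at $x$ have total weight at least $\frac12(\eta/2)^l$.
\end{Lemma}

\begin{proof}
Fix an integer $k\ge1$ with $\lambda^k/(1-\lambda)^2\le\eta/4$. Run the walk from $x$ for $3R$ steps, and let $W=\{X_0,\dots,X_R\}$. Call this path \emph{useful} if
\begin{enumerate}
\item[(U1)] $\tv_{X_{3R}}(T)\ge q+4\eta$;
\item[(U2)] $X_j\notin W$ for $2R-k\le j\le2R$;
\item[(U3)] no edge used in the first $2R-k$ steps is used in the last $R$ steps.
\end{enumerate}
Since $x$ is slow, \eqref{eq:convex} shows that (U1) has probability at least $\eta$. By \eqref{eq:spec} and the Markov property, (U2) fails with probability at most $(k+1)(R+1)(\pi_{\max}+\lambda^{R-k})$. This is $o(1)$ by \eqref{eq:pimax}, because $R=o(t_n)$. Similarly, (U3) fails with probability at most $4R^2/\ell+\lambda^k/(1-\lambda)^2$. So the path is useful with probability at least $\eta/2$.

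For a useful path, let $j$ be the last time up to $2R$ with $X_j\in W$. Then $R\le j<2R-k$. Let $a$ be the half-edge chosen at time $j$, and let $e$ be its edge. Let $\alpha$ be the part of the path up to its first visit to $X_j$, and let $\alpha'$ be the part from time $j+1$ on.

The path $\alpha$ stays in $W$, and $e$ has an endpoint outside $W$, so $\alpha$ avoids $e$. The path $\alpha'$ avoids $e$ up to time $2R$ because it stays outside $W$, and afterwards by (U3). The length of $\alpha'$ determines $j$. Hence, by the Markov property, a given triple $(\alpha,a,\alpha')$ is produced with probability at most $p(\alpha)p(\alpha')/d_{v(a)}$.

Now take $l$ independent paths, and condition on all of them being useful. It suffices to show that their triples form a system with conditional probability at least $\frac12$. Property (S2) is (U1). The conditioning increases the probability of an event involving at most two of the paths by a factor of at most $4/\eta^2$.

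If (S1) fails, then for some $i\ne i'$ path $i$ uses, after time $R$, an edge of path $i'$. By \eqref{eq:spec}, this has conditional probability at most
\[
l^2\cdot\frac4{\eta^2}\cdot6R^2\Big(\frac2\ell+\lambda^R\Big)=o(1).
\]
For (S3), extend path $i$ by $T$ further steps. Each $e_{i'}$, including $e_i$, is among the first $2R$ edges of path $i'$. Apply \eqref{eq:spec} and the Markov property at time $2R$. Without the conditioning, the extension uses one of these $2R$ edges with probability at most $2RT(2/\ell+\lambda^R)$. By Markov's inequality, (S3) fails with conditional probability at most
\[
\frac{l^2}{\eta}\cdot\frac4{\eta^2}\cdot2RT\Big(\frac2\ell+\lambda^R\Big)=o(1).
\]
Both estimates use $\lambda^R\le L^{-10}$, and the second also uses $T\le3L^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:slow}]
Let $\sigma\in\mathcal G$ be a pairing in which $x$ is slow, and fix a system at $x$. Write $a_i'=\sigma(a_i)$.

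\smallskip\emph{Re-attaching the edges.}
For $i=1,\dots,l$ in turn, switch $a_i$ with a half-edge $g_i$. We require that
\begin{itemize}
\item the resulting pairing lies in $\Omega$;
\item the edge of $g_i$ in $\sigma$ is not one of $e_1,\dots,e_l$, is not used by any path of the system, and is not the edge of an earlier $g_{i'}$;
\item for each $i'$, the walk in $\sigma$ from $z_{i'}$ uses this edge within $T$ steps with probability at most $\eta/l$.
\end{itemize}
The first requirement excludes at most $\epsilon_n\ell$ half-edges, by Lemma~\ref{lem:switch}(i). The second excludes $O(lR)$. The third excludes at most $2l^2T/\eta$, since a walk of $T$ steps uses at most $T$ edges. So there are at least $(\ell/2)^l$ choices of $(g_1,\dots,g_l)$. Call the final pairing $\sigma'$. All the $\alpha_i$ and $\alpha_i'$ are still paths in $\sigma'$.

\smallskip\emph{The endpoints remain atypical.}
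Let $\kappa(z)$ be the probability that the walk in $\sigma$ from $z$ uses one of the $2l$ removed edges within $T$ steps. The walks in $\sigma$ and $\sigma'$ can be coupled until that happens, and they have the same stationary law. Therefore
\[
|\tv^{\sigma'}_z(T)-\tv^{\sigma}_z(T)|\le\kappa(z).
\]
By (S3) and the choice of the $g_i$, we have $\kappa(z_i)\le2\eta$. By (S2), each $z_i$ then belongs to
\[
\mathcal B(\sigma')=\{z\colon\tv_z^{\sigma'}(T)\ge q+2\eta\},
\]
a set that depends on $\sigma'$ alone. This set is small. Indeed, stationarity gives $\sum_z\pi(z)\kappa(z)\le4lT/\ell$, so by \eqref{eq:cheb} and Markov's inequality,
\begin{equation}\label{eq:smallB}
\pi(\mathcal B(\sigma'))\le\frac{\lambda^{2R}}{\eta^2}+\frac{4lT}{\eta\ell}\le\frac1L .
\end{equation}

\smallskip\emph{Counting.}
The pairing $\sigma$, the system and $(g_1,\dots,g_l)$ can all be recovered from $\sigma'$ and the data $(\alpha_i,a_i,a_i',\alpha_i')_{i\le l}$. Fix $\sigma'$ satisfying \eqref{eq:smallB}, and sum the weights over all possible data.

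For each $i$, the sum of $p(\alpha_i)/d_{v(a_i)}$ over $(\alpha_i,a_i)$ is at most $R+1$. The sum of $p(\alpha_i')$ over $(a_i',\alpha_i')$, with $\alpha_i'$ ending in $\mathcal B(\sigma')$, is at most
\[
\sum_{u<2R}\sum_vd_v\,P^u_{\sigma'}\big(v,\mathcal B(\sigma')\big)=2R\,\ell\,\pi(\mathcal B(\sigma'))\le\frac{2R\ell}L .
\]
Comparing with Lemma~\ref{lem:systems}, we obtain
\[
\#\{\sigma\in\mathcal G\colon x\text{ is slow}\}\cdot\frac12\Big(\frac\eta2\Big)^l\Big(\frac\ell2\Big)^l
\le|\Omega|\Big(\frac{2R(R+1)\ell}{L}\Big)^l .
\]
The probability in question is thus at most $2\big(8R(R+1)/(\eta L)\big)^l$. Since $R=O(\log L)$ and $l\ge\log\ell$, this is at most $\ell^{-3}$ for large $n$.
\end{proof}

\section{Growth of the information}\label{sec:info}

\subsection{The Green distance as a stationary sum}
Fix a pairing, and extend the stationary walk to all times $j\in\mathbb Z$. Given $X_j$, its past and its future are independent simple random walks. Let $A_j$ be the half-edge chosen at time $j$. For $i\le j<k$, let $\zeta_j^{i,k}=w(A_j)$ if both of the following hold, and let $\zeta_j^{i,k}=0$ otherwise:
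\begin{itemize}
\item $\tX_u\ne\tX_j$ for $j<u\le k$;
\item $\tX_i$ is not in the branch of $A_j$ at $\tX_j$.
\end{itemize}
These conditions say that the step from time $j$ is the last departure from a vertex on the geodesic from $\tX_i$ to $\tX_k$. By Lemma~\ref{lem:cover}(iii),
\begin{equation}\label{eq:sum}
\Lambda(\tX_i,\tX_k)=\sum_{j=i}^{k-1}\zeta_j^{i,k}.
\end{equation}
Define $\zeta_j$ in the same way, with $k=\infty$, and with the second condition imposed for all sufficiently negative $i$. The sequence $(\zeta_j)$ is stationary. By Lemma~\ref{lem:cover}(ii), for any $f$ with $f(0)=0$,
\begin{equation}\label{eq:zeta}
\bE_\pi[f(\zeta_0)]=\frac1\ell\sum_a\beta(a)\Big(1-\frac{\beta(a)}{B_{v(a)}}\Big)f(w(a)).
\end{equation}

The variables $\zeta_j^{i,k}$ and $\zeta_j$ lie in $[0,\log d_{X_j}]$. They can differ only if $\tX_u=\tX_j$ for some $u\le i$ or some $u>k$. Conditioning on $X_j$ and using Lemma~\ref{lem:cover}(i), we get, for $p=1,2$,
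\begin{equation}\label{eq:local}
\bE_\pi|\zeta_j^{i,k}-\zeta_j|^p\le C\big(\rho^{j-i}+\rho^{k-j}\big)\,\E[(\log D^*)^p].
\end{equation}
In particular, uniformly in $i<k$,
\begin{equation}\label{eq:additive}
\bE_\pi\Big|\Lambda(\tX_i,\tX_k)-\sum_{j=i}^{k-1}\zeta_j\Big|\le C\mu .
\end{equation}
Finally, suppose that $F_1$ depends on the steps up to some time, and that $F_2$ depends on the steps from $u$ time units later on. On $\mathcal A$, the Markov property gives
\begin{equation}\label{eq:cov}
|\mathrm{Cov}_\pi(F_1,F_2)|\le\lambda^u\|F_1\|_2\|F_2\|_2 .
\end{equation}

\subsection{Proof of Statement~\ref{st:info}(ii)}
Put $\hat h=\bE_\pi[\zeta_0]$. By \eqref{eq:zeta} and Lemma~\ref{lem:cover}, $\hat h\in[\mu/8,\mu]$. For $u\ge3$ and $k=\lfloor u/3\rfloor$, replace $\zeta_0$ and $\zeta_u$ by $\zeta_0^{-k,k}$ and $\zeta_u^{u-k,u+k}$. Then \eqref{eq:local} and \eqref{eq:cov} give
\[
|\mathrm{Cov}_\pi(\zeta_0,\zeta_u)|\le CK\mu^2\big(\rho^{k/2}+\lambda^k\big).
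\]
So $\sum_{j<t}\zeta_j$ has mean $\hat ht$ and variance at most $CK\mu^2t$. By \eqref{eq:additive} and $\bE_\pi[\log d_{X_t}]=\mu$, this sum differs from $I_t$ by $O(\mu)$ in $L^1$. \qed

\subsection{Comparison with the Galton--Watson tree}

\begin{Lemma}[Law of one increment]\label{lem:one}
Let $f=f_n\colon[0,\infty)\to[0,\infty)$ be $1$-Lipschitz with $f(0)=0$. With the notation of \eqref{eq:h},
\[
\bE_\pi[f(\zeta_0)]=\E\Big[\beta_1\Big(1-\frac{\beta_1}B\Big)f\big(\log(1+B-\beta_1)\big)\Big]+\mu\,o_\pr(1).
\]
\end{Lemma}

\begin{proof}
We first make $\beta(a)$ local. Let the lifted walk leave $\tilde v$ through $a$. Let $\beta^N(a)$ be the probability that, before returning to $\tilde v$, it reaches a vertex that has distance $N$ from $\tilde v$ or has degree above $N$. From such a vertex it returns to $\tilde v$ with probability at most $2/N$, by Lemma~\ref{lem:cover}(iii). Hence $0\le\beta^N(a)-\beta(a)\le2/N$. Define $\beta^N$ on the Galton--Watson tree in the same way.

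Fix $N$ and $j$, and let $a_1,\dots,a_j$ be distinct half-edges. The values $\beta^N(a_i)$ are determined by revealing a bounded number of edges, one at a time. By Lemma~\ref{lem:switch}(ii), the conditional law of each new partner is within $o(1)$ of the uniform law, in total variation. A uniform half-edge belongs to a vertex whose degree has the law of $D^*$. That vertex has been seen before, or is one of the $v(a_i)$, with probability $O(\pi_{\max})=o(1)$. Thus, uniformly in $a_1,\dots,a_j$,
\begin{equation}\label{eq:iid}
(\beta^N(a_i))_{i\le j}\text{ is within }o(1)\text{ in total variation of }j\text{ independent copies of }\beta^N .
\end{equation}

For $b_1,\dots,b_d\in[\frac12,1]$ with sum $b$, set
\[
\Psi(b_1,\dots,b_d)=\frac1d\sum_{i=1}^db_i\Big(1-\frac{b_i}b\Big)f\big(\log(1+b-b_i)\big).
\]
By \eqref{eq:zeta}, the lemma compares $\sum_v\pi(v)\Psi\big((\beta(a))_{v(a)=v}\big)$ with $\E[\Psi(\beta_1,\dots,\beta_{D^*})]$. We have
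\[
\Big|\Psi(b_1,\dots,b_d)-\frac bd\,f(\log d)\Big|\le\log2+\frac{\log d}d\le2 .
\]
For degrees $d>M$, replace $\Psi$ by $(b/d)f(\log d)$ on both sides. This costs $O(\pr(D^*>M))=O(\mu/\log M)$. Then replace $\beta$ by $\beta^N$ everywhere, which costs at most $C(M)\mu/N$. On the graph side we are left with
\[
\sum_{v\colon d_v\le M}\pi(v)\,\Psi\big((\beta^N(a))_{v(a)=v}\big)
+\sum_{a\colon d_{v(a)}>M}\frac{f(\log d_{v(a)})}\ell\,\beta^N(a).
\]
Each of these is a sum of bounded variables with deterministic weights. After division by $\mu$, the weights in each sum total at most $1$, and their maximum is $o(1)$. By \eqref{eq:iid}, each variable has the same mean as on the tree up to $o(1)$, and two distinct variables of the same sum have covariance $o(1)$. Apply Chebyshev's inequality, and let $n\to\infty$, then $N\to\infty$, and then $M\to\infty$.
\end{proof}

\subsection{Proof of Statement~\ref{st:info}(i)}
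Fix $\theta>0$, and put
\[
f(x)=1-e^{-\theta x/L},\qquad\psi(x)=x-1+e^{-x},\qquad\Phi(\theta)=\theta-\int\psi(\theta x)\,\nu(dx).
\]
We show that $\bE_\pi[e^{-\theta I_t/L}]\to e^{-s\Phi(\theta)}$ in probability.

\smallskip\emph{One step.}
Apply Lemma~\ref{lem:one} to $(L/\theta)f$, and write $f(x)=\theta x/L-\psi(\theta x/L)$. With $w_1=\log(1+B-\beta_1)$, this gives
\[
t_n\bE_\pi[f(\zeta_0)]=\theta-t_n\E\Big[\beta_1\Big(1-\frac{\beta_1}B\Big)\psi(\theta w_1/L)\Big]+o_\pr(1).
\]
We have $0\le\log D^*-w_1\le\log2$ and $0\le\psi'(x)\le x$. So replacing $w_1$ by $\log D^*$ changes the right-hand side by $O(t_n\mu/L^2)=o(1)$. Since $\beta_1/B\le2/D^*$ and $\psi(x)\le x^2/2$, dropping the term $\beta_1/B$ changes it by $O(t_n/L^2)=o(1)$.

As $\beta_1$ is independent of $D^*$, what remains is $\theta-\int\psi(\theta x)\,\nu_n(dx)$. The part $x\le\varepsilon$ of this integral is at most $4\theta^2\varepsilon$. Hence
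\begin{equation}\label{eq:onestep}
t_n\bE_\pi[f(\zeta_0)]=\Phi(\theta)+o_\pr(1).
\end{equation}
In particular $\Phi\ge0$. Since $\Phi(\theta)/\theta\to1-\int x\,\nu(dx)$ as $\theta\to\infty$, we get $\int x\,\nu(dx)\le1$. Thus $\Phi$ is the Laplace exponent of the subordinator $S$.

\smallskip\emph{One block.}
Let $m=\lfloor t_n^{1/3}\rfloor$ and $x_j=\zeta_j^{0,m}$, and put $Y_0=\Lambda(\tX_0,\tX_m)=\sum_{j<m}x_j$. Bonferroni's inequalities give
\begin{equation}\label{eq:bonf}
0\le\sum_{j<m}f(x_j)-f(Y_0)\le\min\Big\{m,\ \frac{\theta^2}{L^2}\sum_{j<j'}x_jx_{j'}\Big\}.
\end{equation}
Generate the walk and the pairing together. Let $U_0=\log d_{X_0}$. For $j\ge1$, let $U_j=\log d_{X_j}$ if step $j$ is fresh, and $U_j=0$ otherwise. Given the past, $U_j$ has mean at most $2\mu$.

If the trace of the first $m$ steps is a tree, then the vertices on the geodesic project to distinct vertices of the graph. Each of them is either $X_0$ or is first reached by a fresh step. In that case
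\[
\sum_{j<j'}x_jx_{j'}\le\sum_{0\le j<j'\le m}U_jU_{j'},
\]
and the right-hand side has mean $O(m^2\mu^2)$. By Lemma~\ref{lem:cycle} and \eqref{eq:pimax}, the trace fails to be a tree with probability $O(m^2/t_n^2)$. So the difference in \eqref{eq:bonf} has mean $O(m^3/t_n^2)=o(m/t_n)$, when averaged over both the walk and the graph.

By \eqref{eq:local}, replacing each $x_j$ by $\zeta_j$ changes $\sum_j\bE_\pi[f(x_j)]$ by $O(\mu/L)=o(m/t_n)$. Markov's inequality and \eqref{eq:onestep} now yield
\begin{equation}\label{eq:oneblock}
\bE_\pi[e^{-\theta Y_0/L}]=1-\frac m{t_n}\big(\Phi(\theta)+o_\pr(1)\big).
\end{equation}

\smallskip\emph{All blocks.}
Let $m'=\lfloor t_n^{1/6}\rfloor$ and $N=\lfloor t/(m+m')\rfloor$, so that $N\sim st_n/m$. For $0\le i<N$, put
\[
Y_i=\Lambda\big(\tX_{i(m+m')},\tX_{i(m+m')+m}\big).
\]
By \eqref{eq:additive} and $\bE_\pi[\zeta_0]\le\mu$,
\[
\bE_\pi\Big|I_t-\sum_{i<N}Y_i\Big|\le C\mu\,(Nm'+m+m')=o(\mu t_n)=o(L).
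\]
Consecutive blocks are $m'$ steps apart. On $\mathcal A$, applying \eqref{eq:cov} at most $N$ times gives
\[
\bE_\pi[e^{-\theta I_t/L}]=\bE_\pi[e^{-\theta Y_0/L}]^N+O(N\lambda^{m'})+o(1).
\]
Here $N\lambda^{m'}\to0$. By \eqref{eq:oneblock}, the right-hand side tends to $e^{-s\Phi(\theta)}$ in probability.

Every subsequence has a further subsequence along which, after coupling the graphs, this convergence holds almost surely for all rational $\theta>0$. The continuity theorem for Laplace transforms then gives the weak convergence in probability. This proves Statement~\ref{st:info}, and with it Theorems~\ref{thm:main}, \ref{thm:window} and~\ref{thm:profile}. \qed

\end{document}
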